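# A short proof of Chipchakov's theorem on $p$-extensions of $p$-quasilocal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and $E$ a field whose cyclic extensions of degree $p$ embed in all central division $E$-algebras of index $p$. A theorem of Chipchakov states that every extension $R$ of $E$ in the maximal $p$-extension $E(p)$ inherits this property, and that $\mathrm{Br}(E)_p$ maps onto $\mathrm{Br}(R)_p$. It also states that the degree $[R:E]$ alone decides which central division $E$-algebras of $p$-power index contain $R$ or are split by it. The paper gives a short proof of the whole theorem, for all primes and all characteristics. The long norm computations of the original proof are replaced by Hilbert's Theorem 90 and the factorization of $X^p-1$ over the ring of $p$-th cyclotomic integers.

## Introduction

This paper concerns the behaviour of the Brauer group in $p$-extensions of $p$-quasilocal fields. A field $E$ is called *$p$-quasilocal*, for a prime $p$, if each cyclic extension of $E$ of degree $p$ is $E$-isomorphic to a subfield of each central division $E$-algebra of index $p$. This agrees with the definition in [Ch1]. The two further cases admitted there, $\mathrm{Br}(E)_p=0$ and $E(p)=E$, are cases in which the condition is vacuous. Local fields are $p$-quasilocal. So is the residue field of any Henselian valued stable field whose value group is not $p$-divisible [Ch1, Proposition 2.1]. The main result on these fields is Chipchakov's [Ch1, Theorem 4.1], restated below as Theorem 2.1. It underlies the abstract local class field theory of [Ch3] and is also applied in [Ch2].

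The difficulty is to show that the $p$-quasilocal property passes to cyclic extensions of degree $p$. When $E$ contains a primitive $p$-th root of unity and $E(p)/E$ has a Demushkin Galois group, this follows from classical results on open subgroups of such groups (see [Se1, Ch. I, 4.5] and [Lab]). In general, the $p$-torsion of $\mathrm{Br}(E)$ may have any dimension, and Poincaré duality is not available. The proof in [Ch1] rests instead on the equality $E^*=N(F/E)N(F'/E)$, for distinct cyclic extensions $F$ and $F'$ of degree $p$ [Ch1, Lemma 4.3]. For $p=2\ne\mathrm{char}(E)$, this follows quickly from the linkage of quaternion algebras (see the proof of [LLMS, Proposition 1]). The general case takes up Sections 5 and 6 of [Ch1]. These solve simultaneous norm equations in a bicyclic extension one at a time, use function fields of Brauer–Severi varieties, and distinguish cases according to the roots of unity in $E$. We know of no other proof of the theorem in full generality.

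Our proof does not use the norm equality. We express the $p$-quasilocal property as the injectivity of corestriction maps, and identify the kernels of these maps with cohomology groups attached to Galois lattices. In a bicyclic extension of degree $p^2$, the lattice belonging to the upper step has a filtration whose quotients are lattices belonging to extensions of degree $p$ of the ground field. The required injectivity follows at once. The structure theorem for $\mathrm{Br}(E)_p$ [Ch1, Theorem 3.1] is not needed either. No result of [Ch1] is assumed. The only deep result we quote is Merkurjev's theorem (1.4), which the original proof also uses.

Throughout, $p$ is a fixed prime, division algebras are finite-dimensional over their centres, and Brauer groups are written additively. For a field $E$, we denote by $E_{\rm sep}$ a separable closure, by $\mathcal G_E$ the absolute Galois group, and by $d(E)$ the class of central division $E$-algebras. We write $\mathrm{Br}(E)_p$ for the $p$-component of $\mathrm{Br}(E)$ and ${}_p\mathrm{Br}(E)$ for the subgroup killed by $p$. For an extension $F/E$, the scalar extension map $\pi_{E/F}$ is written $\alpha\mapsto\alpha_F$, and its kernel is $\mathrm{Br}(F/E)$. If $F/E$ is finite and separable, $N(F/E)$ is its norm group, and we put
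$$K(F/E)=\{\beta\in \mathrm{Br}(F)_p:\ \mathrm{cor}_{F/E}(\beta)=0\}.$$

The paper is arranged as follows. Section 1 lists the known facts that we use. Section 2 states the theorem and the two lemmas behind it, and proves the first of them. The second lemma is the new ingredient, and it is proved in Section 3. Section 4 completes the proof of the theorem. Section 5 recovers two auxiliary results of [Ch1], including the norm equality.

Several steps are adapted from earlier work. Lemma 2.2 is essentially the degree $p$ case of [Ch1, Lemma 4.2 (i)], with the argument rearranged. The reduction to the Galois case in Lemma 4.1 comes from the proof of [Ch1, Lemma 7.2]. Chipchakov credits both of those arguments to his referee. The cyclic case of Lemma 4.1 adapts a computation from the proof of [Ch1, Theorem 3.1], and Lemma 1.1 is a weak form of a theorem of Whaples [Wh, Theorem 2]. Formula (3.1) is standard in the cohomology of norm one tori, and the filtration in Section 3 is an integral form of the familiar decomposition of an induced character. Our contribution is to apply these two tools to the problem.

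## 1. Preliminaries on Brauer groups and cyclic algebras

We begin with the classical facts on Schur indices and subfields (cf. [P, Ch. 13 and Sect. 14.4]).

**(1.1)** Let $D\in d(E)$ and let $R/E$ be a finite extension.

(i) $\exp(D)$ divides $\mathrm{ind}(D)$, and $D$ has a separable subfield of degree $\mathrm{ind}(D)$ over $E$.

(ii) If $R$ embeds in $D$ over $E$, then $[R:E]$ divides $\mathrm{ind}(D)$. If $R$ splits $D$, then $\mathrm{ind}(D)$ divides $[R:E]$.

(iii) If $[R:E]=\mathrm{ind}(D)$, then $R$ embeds in $D$ over $E$ if and only if it splits $D$.

The first of the next two statements is formal (cf. [NSW, Ch. I, Sect. 5]). The second is Teichmüller's theorem (cf. [Dr, Ch. 9, Theorem 4]).

**(1.2)** (i) Corestriction is transitive in towers of finite separable extensions, and $\mathrm{cor}_{F/E}(\alpha_F)=[F:E]\alpha$. If $F/E$ is Galois, then $\mathrm{cor}_{F/E}(\sigma\beta)=\mathrm{cor}_{F/E}(\beta)$, for all $\sigma\in\mathcal G(F/E)$ and $\beta\in\mathrm{Br}(F)$.

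(ii) If $F/E$ is cyclic, then the image of $\pi_{E/F}$ consists of the classes fixed by $\mathcal G(F/E)$.

For a continuous character $\chi:\mathcal G_E\to\mathbb Q/\mathbb Z$, let $E_\chi$ be the cyclic extension of $E$ fixed by its kernel. For $a\in E^*$, let $(\chi,a)\in\mathrm{Br}(E)$ be the class of the associated cyclic algebra. These classes have the following properties (cf. [Se2, Ch. XIV, Sect. 1]).

**(1.3)** The pairing $(\chi,a)$ is $\mathbb Z$-bilinear, and $\mathrm{Br}(E_\chi/E)=\{(\chi,a):a\in E^*\}$. Moreover, $\sigma(\chi,a)=(\sigma\chi,\sigma a)$ for each automorphism $\sigma$ of $E$.

The next statement is due to Merkurjev [M, Sect. 4, Theorem 2]. In characteristic $p$ it is classical (cf. [A, Ch. VII, Theorem 28]).

**(1.4)** For any field $E$, the group ${}_p\mathrm{Br}(E)$ is generated by the classes of division algebras of index $p$.

Together with (1.1), this gives the form of the definition that we shall use.

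**(1.5)** $E$ is $p$-quasilocal if and only if $\mathrm{Br}(F/E)={}_p\mathrm{Br}(E)$, for every cyclic extension $F/E$ of degree $p$.

If a group $\langle\sigma\rangle$ of order $p$ acts on an abelian group $V$ killed by $p$, then $(\sigma-1)^p=\sigma^p-1=0$ on $V$. Hence:

**(1.6)** For each nonzero $v\in V$, the sequence $v,\ (\sigma-1)v,\ (\sigma-1)^2v,\dots$ has a last nonzero term, and this term is fixed by $\sigma$.

The following lemma is needed only for the assertion on embeddings in Theorem 2.1 (iii). It is contained in [Wh, Theorem 2], but a direct proof is short.

**Lemma 1.1.** *If $p>2$ and $E(p)\neq E$, then $E(p)/E$ is infinite.*

*Proof.* When $\mathrm{char}(E)\ne p$, let $E'$ be obtained from $E$ by adjoining a primitive $p$-th root of unity. Suppose that $E'$ does not contain all roots of unity of $p$-power order. Then the cyclotomic character $\mathcal G_E\to\mathbb Z_p^*=\mu_{p-1}\times(1+p\mathbb Z_p)$ has a nontrivial second component. The image of this component is isomorphic to $\mathbb Z_p$, so $E(p)/E$ is infinite.

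In the remaining cases, the map $H^1(\mathcal G_E,\mathbb Z/p^n)\to H^1(\mathcal G_E,\mathbb Z/p)$ is surjective for every $n$. If $\mathrm{char}(E)=p$, this holds because $\mathrm{cd}_p(\mathcal G_E)\le1$ [Se1, Ch. II, 2.2]. If $E'$ contains all roots of unity of $p$-power order, it holds over $E'$ by Kummer theory. It then descends to $E$, because corestriction commutes with change of coefficients and is surjective on $H^1(\,\cdot\,,\mathbb Z/p)$, the degree $[E':E]$ being prime to $p$. Thus a surjection $\mathcal G_E\to\mathbb Z/p$ lifts to a homomorphism $\mathcal G_E\to\mathbb Z/p^n$, which is necessarily surjective. So $E$ has cyclic extensions of every degree $p^n$. ∎

## 2. The main result

Our object is to prove the following statement, which is [Ch1, Theorem 4.1].

**Theorem 2.1.** *Let $E$ be a $p$-quasilocal field, $R$ an intermediate field of $E(p)/E$, and $D\in d(E)$ an algebra whose index is a power of $p$. Then:*

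(i) *$\pi_{E/R}(\mathrm{Br}(E)_p)=\mathrm{Br}(R)_p$;*

(ii) *$R$ is $p$-quasilocal;*

(iii) *$R$ is $E$-isomorphic to a subfield of $D$ if and only if $[R:E]$ divides $\mathrm{ind}(D)$, and $R$ splits $D$ if and only if $[R:E]$ is infinite or a multiple of $\mathrm{ind}(D)$;*

(iv) *$\mathrm{Br}(R)_p=0$ whenever $[R:E]$ is infinite.*

The proof, given in Section 4, depends on two lemmas about arbitrary fields. The first one translates (1.5) into a condition on corestriction.

**Lemma 2.2.** *Let $F/E$ be a cyclic extension of degree $p$. Then $\mathrm{Br}(F/E)={}_p\mathrm{Br}(E)$ if and only if $K(F/E)=0$. In that case, $\mathcal G(F/E)$ acts trivially on $\mathrm{Br}(F)_p$, and $\pi_{E/F}(\mathrm{Br}(E)_p)=\mathrm{Br}(F)_p$.*

*Proof.* By (1.2) (i), $\mathrm{Br}(F/E)\subseteq{}_p\mathrm{Br}(E)$, and $\alpha_F\in K(F/E)$ for each $\alpha\in{}_p\mathrm{Br}(E)$. So $K(F/E)=0$ implies $\mathrm{Br}(F/E)={}_p\mathrm{Br}(E)$.

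Conversely, assume this equality and suppose that $K(F/E)\ne0$. Let $\sigma$ generate $\mathcal G(F/E)$. Applying (1.6) to the $p$-torsion of $K(F/E)$, we find a nonzero $\beta\in K(F/E)$ fixed by $\sigma$. By (1.2) (ii), $\beta=\alpha_F$ for some $\alpha\in\mathrm{Br}(E)$. Then $p\alpha=\mathrm{cor}_{F/E}(\beta)=0$, so $\beta=\alpha_F=0$, a contradiction.

Finally, let $K(F/E)=0$ and $\beta\in\mathrm{Br}(F)_p$. Since $\sigma\beta-\beta\in K(F/E)$, we have $\sigma\beta=\beta$. By (1.2) (ii), $\beta=\alpha_F$ for some $\alpha\in \mathrm{Br}(E)$, and $\alpha$ may be replaced by its $p$-component. ∎

The second lemma takes the place of Sections 5 and 6 of [Ch1].

**Lemma 2.3.** *Let $L/E$ be a noncyclic Galois extension of degree $p^2$, and let $F,F_0,\dots,F_{p-1}$ be its intermediate fields of degree $p$ over $E$. If $K(F_k/E)=0$ for $k=0,\dots,p-1$, then $K(L/F)=0$.*

## 3. Corestriction in noncyclic abelian extensions of degree $p^2$

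This Section proves Lemma 2.3. Put $G=\mathcal G(L/E)$. By a *lattice* we mean a $\mathbb Z[G]$-module that is free of finite rank over $\mathbb Z$. For a lattice $M$ and $i=1,2$, let $h^i(M)$ be the $p$-component of the torsion group
$$H^i(\mathcal G_E,\ M\otimes_{\mathbb Z}E_{\rm sep}^*),$$
where $\mathcal G_E$ acts diagonally. An exact sequence of lattices $0\to M'\to M\to M''\to0$ splits over $\mathbb Z$, so it remains exact after tensoring with $E_{\rm sep}^*$. It therefore yields an exact sequence
$$h^1(M)\to h^1(M'')\to h^2(M')\to h^2(M)\to h^2(M'').$$

Let $H'\subseteq H$ be subgroups of $G$. The module $\mathbb Z[G/H]\otimes E_{\rm sep}^*$ is induced from the $\mathcal G_{L^H}$-module $E_{\rm sep}^*$. Hence Shapiro's lemma and Hilbert's Theorem 90 give
$$h^1(\mathbb Z[G/H])=0,\qquad h^2(\mathbb Z[G/H])=\mathrm{Br}(L^H)_p.$$
Under this identification, the projection $\mathbb Z[G/H']\to\mathbb Z[G/H]$ induces the corestriction from $L^{H'}$ to $L^H$ (cf. [Se1, Ch. I, 2.5] or [NSW, Ch. I, Sect. 6]). The exact sequence above now shows that
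$$h^2\big(\mathrm{Ker}(\mathbb Z[G/H']\to\mathbb Z[G/H])\big)\ \cong\ K(L^{H'}/L^H).\tag{3.1}$$

*Proof of Lemma 2.3.* Choose generators $\sigma,\tau$ of $G$ so that $F$ is the fixed field of $\tau$. The subgroups of order $p$ other than $\langle\tau\rangle$ are $H_k=\langle\sigma\tau^{-k}\rangle$, for $k=0,\dots,p-1$. We may assume that $F_k=L^{H_k}$. Put
$$J=\mathrm{Ker}(\mathbb Z[G]\to\mathbb Z[G/\langle\tau\rangle]),\qquad I_k=\mathrm{Ker}(\mathbb Z[G/H_k]\to\mathbb Z).$$
By (3.1), $h^2(I_k)\cong K(F_k/E)=0$, and what we have to prove is that $h^2(J)=0$.

Let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity and $O=\mathbb Z[\zeta]$. We have $J=(\tau-1)\mathbb Z[G]$, and the annihilator of $\tau-1$ in $\mathbb Z[G]$ is generated by $1+\tau+\dots+\tau^{p-1}$. Therefore
$$J\cong O[X]/(X^p-1),\qquad\text{with $\tau$ acting as $\zeta$ and $\sigma$ as $X$.}$$
Likewise, $G/H_k$ is generated by the image of $\tau$, and $\sigma\equiv\tau^k \pmod{H_k}$. Therefore
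$$I_k\cong O,\qquad\text{with $\tau$ acting as $\zeta$ and $\sigma$ as $\zeta^k$.}$$

For $0\le k\le p$, put $f_k=\prod_{0\le i<k}(X-\zeta^i)$ and $J_k=f_kJ$. Since $f_0=1$ and $f_p=X^p-1$, we obtain a chain of lattices $J=J_0\supset J_1\supset\dots\supset J_p=0$, with quotients
$$J_k/J_{k+1}\ \cong\ f_kO[X]/f_{k+1}O[X]\ \cong\ O[X]/(X-\zeta^k)\ \cong\ I_k.$$
Thus the sequence $h^2(J_{k+1})\to h^2(J_k)\to h^2(I_k)=0$ is exact for each $k<p$. Descending induction on $k$ gives
$$h^2(J_k)=0,\qquad k=p,\ p-1,\dots,0.\tag{3.2}$$
The case $k=0$ is the assertion of the lemma. ∎

## 4. Proof of Theorem 2.1

We first settle the case of an extension of degree $p$.

**Lemma 4.1.** *A cyclic extension $F$ of degree $p$ of a $p$-quasilocal field $E$ is $p$-quasilocal.*

*Proof.* Let $\psi$ be a character of $\mathcal G_F$ of order $p$. By (1.5), we must show that $F_\psi$ splits every class in ${}_p\mathrm{Br}(F)$.

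Let $\sigma$ generate $\mathcal G(F/E)$. By (1.5) and Lemma 2.2, $K(F/E)=0$ and $\sigma$ acts trivially on $\mathrm{Br}(F)_p$. So (1.3) gives $(\sigma\psi,b)=(\psi,\sigma^{-1}(b))$ for all $b\in F^*$, whence
$$((\sigma-1)\psi,\ b)=(\psi,\ \sigma^{-1}(b)\,b^{-1}).$$
This shows that $\mathrm{Br}(F_{(\sigma-1)\psi}/F)\subseteq\mathrm{Br}(F_\psi/F)$. It therefore suffices to prove our claim for the last nonzero term of the sequence $\psi,(\sigma-1)\psi,\dots$. By (1.6), we may thus assume that $\sigma\psi=\psi$. Then $L=F_\psi$ is a Galois extension of $E$ of degree $p^2$.

If $L/E$ is noncyclic, then (1.5) and Lemma 2.2 show that the hypothesis of Lemma 2.3 holds. Hence $K(L/F)=0$, and Lemma 2.2, applied to $L/F$, gives $\mathrm{Br}(L/F)={}_p\mathrm{Br}(F)$.

If $L/E$ is cyclic, write $L=E_\theta$, so that $F=E_{p\theta}$. Let $\beta\in{}_p\mathrm{Br}(F)$. Its corestriction lies in ${}_p\mathrm{Br}(E)=\mathrm{Br}(F/E)$. By (1.3) and (1.2) (i), there is $a\in E^*$ with
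$$\mathrm{cor}_{F/E}(\beta)=(p\theta,a)=p\,(\theta,a)=\mathrm{cor}_{F/E}\big((\theta,a)_F\big).$$
As $K(F/E)=0$, we get $\beta=(\theta,a)_F$, and this class is split by $L$. ∎

We now prove Theorem 2.1. Suppose first that $R/E$ is finite. A proper subgroup of a finite $p$-group is contained in a normal subgroup of index $p$, so $R$ is reached from $E$ by a tower of cyclic extensions of degree $p$. By Lemma 4.1, all fields of the tower are $p$-quasilocal, which proves (ii). Lemma 2.2 then applies to each step of the tower. This proves (i) and shows that $K(R/E)=0$. Since $\mathrm{cor}_{R/E}(\alpha_R)=[R:E]\alpha$, we obtain:

**(4.1)** If $R/E$ is finite and $\alpha\in\mathrm{Br}(E)_p$, then $\alpha_R=0$ if and only if $[R:E]\alpha=0$.

Suppose next that $R/E$ is infinite. Any $\beta\in\mathrm{Br}(R)_p$ comes from $\mathrm{Br}(R_0)_p$, for some finite extension $R_0$ of $E$ in $R$. By the finite case of (i), $\beta=\alpha_R$ with $\alpha\in\mathrm{Br}(E)_p$. Now $R$ contains finite extensions of $E$ of arbitrarily large $p$-power degree, and by (4.1), one of them splits $\alpha$. Hence $\beta=0$. This proves (iv), and with it (i), (ii) and (iii) for infinite $R/E$, since such an $R$ cannot embed in $D$.

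It remains to prove (iii) for finite $R/E$. Both divisibility conditions are necessary, by (1.1) (ii). If $\mathrm{ind}(D)$ divides $[R:E]$, then so does $\exp(D)$, and $R$ splits $D$ by (4.1). For the assertion on embeddings we use the following fact:

**(4.2)** If $E(p)\ne E$, then $\mathrm{Br}(E(p))_p=0$.

For $p>2$, this follows from Lemma 1.1 and (iv). For $p=2$, the field $E(2)$ has no separable quadratic extension. By (1.1) (i), it has no central division algebra of index $2$, so (1.4) gives the claim.

Let $[R:E]$ divide $\mathrm{ind}(D)$. We may assume that $R\ne E$. By (4.2), $D$ is split by a finite Galois extension $N$ of $E$ with $R\subseteq N\subseteq E(p)$. By (1.1) (ii), $\mathrm{ind}(D)$ divides $[N:E]$. The $p$-group $\mathcal G(N/R)$ has subgroups of every index dividing its order, so there is a field $R'$ with $R\subseteq R'\subseteq N$ and $[R':E]=\mathrm{ind}(D)$. By (4.1), $R'$ splits $D$, and by (1.1) (iii), it embeds in $D$ over $E$. Hence so does $R$, and Theorem 2.1 is proved. ∎

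## 5. On Schur indices and norm groups of $p$-quasilocal fields

The two statements below are steps in the original proof of Theorem 2.1 (see [Ch1, Theorem 3.1 (i) and Lemma 4.3]). Here they come out as by-products.

**Corollary 5.1.** *Let $E$ be a $p$-quasilocal field with $E(p)\neq E$, and let $D\in d(E)$ have $p$-power index. Then $\mathrm{ind}(D)=\exp(D)$.*

*Proof.* By (4.2), $D$ is split by a finite Galois extension $N$ of $E$ in $E(p)$. Then $\exp(D)$ divides $[N:E]$, so $N$ contains an extension of $E$ of degree $\exp(D)$. This field splits $D$ by (4.1), and the assertion follows from (1.1). ∎

**Corollary 5.2.** *Let $F$ and $F_0$ be distinct cyclic extensions of degree $p$ of a $p$-quasilocal field $E$. Then $N(F/E)N(F_0/E)=E^*$.*

*Proof.* Put $L=FF_0$ and use the notation of Section 3, so that $F$ is fixed by $\tau$ and $F_0$ by $\sigma$. Let $M$ be the kernel of the sum of the augmentation maps
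$$\mathbb Z[G/\langle\tau\rangle]\oplus\mathbb Z[G/\langle\sigma\rangle]\to\mathbb Z.$$
After tensoring with $E_{\rm sep}^*$ and taking invariants, this map becomes the product of the norm maps $F^*\times F_0^*\to E^*$. Its cokernel $E^*/N(F/E)N(F_0/E)$ is killed by $p$, and therefore embeds in $h^1(M)$.

Since $\mathbb Z[G]=\mathbb Z[\langle\sigma\rangle]\otimes\mathbb Z[\langle\tau\rangle]$, the map $g\mapsto(g\langle\tau\rangle,-g\langle\sigma\rangle)$ sends $\mathbb Z[G]$ onto $M$, with kernel $(\sigma-1)(\tau-1)\mathbb Z[G]=J_1$. As $h^1(\mathbb Z[G])=0$, the group $h^1(M)$ embeds in $h^2(J_1)$. The latter is zero by (3.2), which applies in view of (1.5) and Lemma 2.2. ∎

## References

[A] A.A. Albert, *Structure of Algebras.* Amer. Math. Soc. Colloq. Publ. 24, New York, 1939.

[Ch1] I.D. Chipchakov, *On the residue fields of Henselian valued stable fields.* J. Algebra 319 (2008), 16–49; arXiv:math/0412544.

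[Ch2] I.D. Chipchakov, *On the residue fields of Henselian valued stable fields, II.* arXiv:0704.1557.

[Ch3] I.D. Chipchakov, *Primarily quasilocal fields and 1-dimensional abstract local class field theory.* arXiv:math/0506515.

[Dr] P. Draxl, *Skew Fields.* London Math. Soc. Lecture Note Series 81, Cambridge Univ. Press, 1983.

[Lab] J.P. Labute, *Demushkin groups of rank $\aleph_0$.* Bull. Soc. Math. France 94 (1966), 211–244.

[LLMS] J. Labute, N. Lemire, J. Mináč, J. Swallow, *Demuškin groups, Galois modules, and the elementary type conjecture.* J. Algebra 304 (2006), 1130–1146; arXiv:math/0505543.

[M] A.S. Merkurjev, *Brauer groups of fields.* Comm. Algebra 11 (1983), 2611–2624.

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields.* 2nd ed., Springer-Verlag, 2008.

[P] R. Pierce, *Associative Algebras.* Graduate Texts in Math. 88, Springer-Verlag, 1982.

[Se1] J.-P. Serre, *Cohomologie Galoisienne.* Lecture Notes in Math. 5, Springer-Verlag, 1965.

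[Se2] J.-P. Serre, *Local Fields.* Graduate Texts in Math. 67, Springer-Verlag, 1979.

[Wh] G. Whaples, *Algebraic extensions of arbitrary fields.* Duke Math. J. 24 (1957), 201–204.
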